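\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tC}{Cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Crit}{Crit}
\def\om{\omega}
\def\Om{\Omega}
\def\del{\partial}
\def\w{\wedge}
\def\mP{\mathcal{P}}
\def\CM{\mathcal{M}}
\def\CL{\mathcal{L}}
\def\com{c(\omega)}
\def\ep{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Symplectic Morse Theory and Finite-Time Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clausen, Tang and Tseng showed that the primitive cohomology of a closed symplectic manifold is computed by a cone Morse complex. We give a short proof of their theorem and of the accompanying Morse inequalities. We work with differential forms that vanish near the unstable manifolds of lower dimension. For such forms, the gradient flow reduces the comparison with the Morse complex to one identity between compactly supported integrals, which holds exactly at finite time. The proof assumes neither the isomorphism of Morse and de Rham cohomology nor its compatibility with products. It uses no elliptic analysis and applies to every Morse-Smale metric.
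\end{abstract}

\tableofcontents

\section{Introduction}

A Morse function $f$ and a Riemannian metric $g$ on a closed manifold $M$ give a finite-dimensional model of its cohomology. The cochain space $C^k(M,f)$ is the real span of the critical points $q$ of index $|q|=k$, and the differential $\del$ counts flow lines of $-\nabla f$. For this, the pair $(f,g)$ should be Morse-Smale: each unstable manifold $U_r$ meets each stable manifold $S_q$ transversely. We place no other condition on $(f,g)$ in this paper.

Our interest is in a symplectic manifold $(M^{2n},\om)$ and its primitive cohomology $PH(M,\om)$. This cohomology was introduced by Tseng and Yau \cite{TY}, and is the first of the filtered cohomologies of Tsai, Tseng and Yau \cite{TTY}. We recall its definition in Section \ref{sec:cones}. Unlike de Rham cohomology, it can change with $\om$. Tanaka and Tseng \cite{TT} identified it with the cohomology of a mapping cone.

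\begin{defn}
The {\bf de Rham cone complex} $\tC(\om)$ has cochains $\Om^k(M)\oplus\theta\,\Om^{k-1}(M)$, where the symbol $\theta$ has degree one, and differential
\[
d_C(\eta+\theta\xi)=d\eta+\om\w\xi-\theta\,d\xi\,.
\]
\end{defn}

Clausen, Tang and Tseng \cite{CTT1} introduced its Morse-theoretic counterpart.

\begin{defn}
Write $\CM(r,q)=U_r\cap S_q$, and define $\com:C^k(M,f)\to C^{k+2}(M,f)$ by
\begin{equation}\label{cdef}
\com\,q=\sum_{|r|=k+2}\Big(\int_{\CM(r,q)}\om\Big)\,r\,.
\end{equation}
The {\bf cone Morse complex} $\tC(\com)$ is given by
\[
\tC^k(\com)=C^k(M,f)\oplus C^{k-1}(M,f)\,,\qquad
\del_C=\begin{pmatrix}\del&\com\\0&-\del\end{pmatrix}.
\]
\end{defn}

Their main theorem is the following.

\begin{thm}[Clausen-Tang-Tseng]\label{MIso}
For any Morse-Smale pair $(f,g)$ on a closed symplectic manifold $(M^{2n},\om)$, we have $\del_C^2=0$ and
\[
H^k(\tC(\com))\cong H^k(\tC(\om))\cong PH^k(M,\om)\,,\qquad k=0,\ldots,2n+1\,.
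\]
\end{thm}

The proof in \cite{CTT1} is by Witten deformation, an approach taken further by Zhuang \cite{Zhuang}. The shortest proof known to us is the algebraic one in \cite{CTT2}. Both \cite{CTT1} and \cite{CTT2} rest on three statements:
\begin{itemize}
\item[(a)] integration over the closures of the unstable manifolds is a quasi-isomorphism from the de Rham complex to the Morse complex (Bismut-Zhang and Laudenbach \cite[Theorem 2.9]{BZ});
\item[(b)] $\com$ commutes with $\del$ (see \cite[Appendix A]{CTT2});
\item[(c)] on cohomology, $\com$ corresponds to the wedge product with $\om$ (Austin-Braam \cite[Section 3.5]{AB}, Viterbo \cite[Lemma 4]{Viterbo}).
\end{itemize}
Given (a)-(c), the comparison of the two cones is a few lines of algebra, so the difficulty lies in these statements. They involve integration and Stokes' theorem on the closures of unstable manifolds of every dimension, and on the closures of the three-dimensional spaces $\CM(r,q)$. These closures are singular. For a general metric, even their resolutions by broken flow lines need not be compatible with the smooth structure of $M$ (see \cite[Section 1]{Qin}). This leads us to ask whether the theorem can be proved without studying them.

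We show that it can. The idea is to use only $k$-forms $\xi$ that vanish near the unstable manifolds of dimension less than $k$ and are closed near those of dimension $k$. Pulled back by the gradient flow $\phi_t$, such a form concentrates along the stable manifolds of codimension $k$. Under a condition on supports, we obtain for a submanifold $N$ and a closed form $\psi$ the identity
\[
\int_N\psi\w\phi_t^*\xi=\sum_{|q|=k}\int_{N\cap S_q}\psi\,\int_{U_q}\xi
\qquad\text{for all large }t\,,
\]
in which every integrand has compact support. Taking $N$ to be a small sphere in an unstable manifold and $\psi=1$ leads to a version of (a). Taking $N$ to be an unstable manifold and $\psi$ a suitable representative of $[\om]$ gives (b) and (c) together. To return from that representative to $\om$ we use the ends of the one-dimensional spaces of flow lines, familiar from the proof of $\del^2=0$. No other gluing theorem is needed.

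The inequalities of \cite{CTT1} then follow by counting ranks. Let $m_k=\dim C^k(M,f)$, $b_k^\om=\dim PH^k(M,\om)$, and $v_k=\rk\big(\com:C^k(M,f)\to C^{k+2}(M,f)\big)$.

\begin{thm}[Clausen-Tang-Tseng]\label{CMineq}
In the setting of Theorem \ref{MIso},
\begin{equation}\label{poly}
(1+s)\sum_k m_ks^k-(s+s^2)\sum_k v_ks^k=\sum_k b_k^\om s^k+(1+s)\,Q(s)\,,
\end{equation}
where the coefficients of the polynomial $Q$ are non-negative integers. For $k=0,\ldots,2n+1$, we have the weak and strong inequalities
\begin{equation}\label{ineq}
b_k^\om\le m_k-v_{k-2}+m_{k-1}-v_{k-1}\,,\qquad
\sum_{i=0}^k(-1)^{k-i}b_i^\om\le m_k-v_{k-1}\,.
\end{equation}
Equality holds throughout if $f$ is perfect, that is, if $m_k=\dim H^k_{dR}(M)$ for all $k$.
\end{thm}

Several of the ideas we use have appeared before. The closest precedent is Viterbo's proof of (c), in which the two forms are also localized by adding exact terms (\cite[Lemma 4]{Viterbo}; see \cite[Section 2]{Zhuang}). The identity above is a finite-time version of the formula $\lim\phi_t^*\xi=\sum_q(\int_{U_q}\xi)[S_q]$ of Harvey and Lawson \cite{HL}, which they prove for all forms by means of currents and finite volume flows. Our complex of forms imitates the cellular cochain complex, and is the d\'ecalage \cite[Section 1.3]{Deligne} of the filtration by skeleta. The use of the long exact sequence of a cone follows \cite{CTT1,CTT2}, and the rank count follows \cite[Corollaries 1.11 and 1.12]{Zhuang}. Our contribution is to obtain (a)-(c) from a single computation with compact supports.

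\section{Gradient flow method}

In this section, we fix our conventions and prove the two lemmas on which the argument rests. The first moves the support of a form off a cell. The second is the localization identity. We use freely the stable manifold theorem, tubular neighborhoods, and the Poincar\'e lemmas \cite[Section 4]{BT}.

\subsection{Stable and unstable manifolds}

Let $\phi_t$ be the flow of $-\nabla f$. For a form $\xi$, we write $\xi_t=\phi_t^*\xi$. The sets $U_q$ and $S_q$ are embedded submanifolds, diffeomorphic to $\mathbb{R}^{|q|}$ and $\mathbb{R}^{2n-|q|}$. Orient each $U_q$, with points oriented positively. This co-orients $S_q$. If $N$ is oriented and transverse to $S_q$, we orient $N\cap S_q$ so that its orientation, followed by the co-orientation of $S_q$, is that of $N$.

Let $D_r\subset U_r$ be a small closed disc about $r$ bounded by a level set of $f|_{U_r}$. For $r\ne q$, the space of flow lines from $r$ to $q$ is $\CL(r,q)=\del D_r\cap S_q$, and the flow gives an oriented diffeomorphism $\mathbb{R}\times\CL(r,q)\cong\CM(r,q)$. By transversality, $\CL(r,q)$ is empty unless $|r|>|q|$. If $|p|=|q|+1$, then $\CL(p,q)$ is a finite set of points $\gamma$ with signs $\ep(\gamma)$, and
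\[
\del q=\sum_{|p|=|q|+1}n(p,q)\,p\,,\qquad n(p,q)=\sum_{\gamma\in\CL(p,q)}\ep(\gamma)\,.
\]
The other usual conventions multiply $\del$ and $\com$ by signs that depend only on the degree. This does not change the ranks of $\del_C$.

Let $\delta(a)$ be the distance from $a\in\mathbb{R}$ to the set of critical values. Since the critical points are non-degenerate, $\delta\circ f\le C^2|\nabla f|^2$ on $M$ for some constant $C$. Hence a flow line $\gamma$, parameterized by the value $a$ of $f$, satisfies the integrable bound
\begin{equation}\label{speed}
|\gamma'(a)|=|\nabla f|^{-1}\le C\,\delta(a)^{-1/2}\,.
\end{equation}

We need the two standard facts that go into the construction of the Morse complex. They hold for every Morse-Smale pair (see \cite{Schwarz} and \cite[Section 3]{Weber}).

\medskip
\noindent{\bf Compactness.} {\it If $x_i\to x$, $t_i\to+\infty$ and $\phi_{t_i}(x_i)\to y$, then $x\in S_p$ and $y\in U_{p'}$, where $p=p'$ or $|p|>|p'|$.}

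\smallskip
Indeed, by \eqref{speed} and the Arzel\`a-Ascoli theorem, a subsequence of the flow segments converges to a broken segment from $x$ to $y$. It contains a critical point because $t_i\to\infty$, and we take $p$ and $p'$ to be the first and the last.

\medskip
\noindent{\bf Gluing.} {\it If $|r|=|q|+2$, then $\CL(r,q)$ is the interior of a compact oriented one-manifold. Its boundary points are the broken flow lines $(\gamma_1,\gamma_2)\in\CL(r,p)\times\CL(p,q)$ with $|p|=|q|+1$, and they have signs $-\ep(\gamma_1)\ep(\gamma_2)$. Flow lines tending to a boundary point converge to it on each regular level set of $f$.}

\smallskip
The sign is read off as follows. Near $\gamma_1$, the sphere $\del D_r$ is a transversal to $S_p$ oriented like $\ep(\gamma_1)U_p$. The glued flow lines form an arc in it that \emph{starts} at $\gamma_1$, corresponding to the flow line $\gamma_2$ that starts at $p$.

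\medskip
Now define the flow-invariant sets
\[
X_k=\bigcup_{|q|\le k}U_q\,,\qquad Y_k=\bigcup_{|q|\ge k}S_q\,.
\]
Compactness, applied with $x=q$ or with $y=q$, shows that
\begin{equation}\label{closure}
\overline{U_q}\subset U_q\cup X_{|q|-1}\,,\qquad \overline{S_q}\subset S_q\cup Y_{|q|+1}\,.
\end{equation}
In particular, $X_k$ and $Y_k$ are closed. For a closed set $X$, let $\Om(M,X)$ be the space of forms whose support is disjoint from $X$. If $\xi\in\Om(M,X_{k-1})$ and $K$ is a compact set disjoint from $Y_k$, then
\begin{equation}\label{conc}
K\cap\supp\xi_t=\emptyset\qquad\text{for all large }t\,.
\end{equation}
Otherwise, compactness would give $x\in K\cap S_p$ and $y\in\supp\xi\cap U_{p'}$ with $k>|p|\ge|p'|\ge k$.

\begin{defn}
The subcomplex $A\subset\Om(M)$ and the map $\mP:A^k\to C^k(M,f)$ are given by
\[
A^k=\big\{\xi\in\Om^k(M,X_{k-1})\ \big|\ d\xi\in\Om^{k+1}(M,X_k)\big\}\,,\qquad
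\mP\xi=\sum_{|q|=k}\Big(\int_{U_q}\xi\Big)\,q\,.
\]
\end{defn}

By \eqref{closure}, each integrand $\xi|_{U_q}$ has compact support. The flow preserves both $A$ and $\mP$, and the support of $\xi_t|_{U_q}$ shrinks to $q$ as $t\to\infty$.

\subsection{Moving the support of a form}

\begin{lemma}\label{push}
Let $X'\subset X$ be closed subsets of $M$ such that $U=X\setminus X'$ is a submanifold with finitely many components, each diffeomorphic to $\mathbb{R}^i$. Let $\xi\in\Om^k(M,X')$ satisfy $d\xi\in\Om^{k+1}(M,X)$. If $i=k$, assume also that $\xi$ has integral zero over each component of $U$. Then $\xi-d\beta\in\Om^k(M,X)$ for some $\beta\in\Om^{k-1}(M,X')$.
\end{lemma}

\begin{proof}
The form $\xi|_U$ is closed and has compact support. By the Poincar\'e lemma for compact supports, $\xi|_U=d\nu$ with $\nu$ compactly supported. Take a tubular neighborhood $\pi:V\to U$ in $M\setminus X'$ on which $d\xi=0$, and let $h$ be the homotopy operator of the radial contraction of its fibers. On $V$ we then have $\xi=d\mu$, where $\mu=\pi^*\nu+h\xi$. The form $\mu$ vanishes near every point of $U$ outside the compact set $K=\supp\nu\cup(U\cap\supp\xi)$. Choose $\chi\in C_c^\infty(V)$ equal to $1$ near $K$. Then $\beta=\chi\mu$ vanishes near $X'$ and agrees with $\mu$ near $U$.
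\end{proof}

By \eqref{closure}, the lemma applies to each pair $X_{i-1}\subset X_i$.

\subsection{Localization at finite time}

\begin{lemma}\label{local}
Let $N\subset M$ be an oriented embedded submanifold of dimension $k+\ell$, transverse to every $S_q$ with $|q|=k$. Let $\psi\in\Om^\ell(M)$ be closed, and suppose that the compact set $Z=\overline N\cap\supp\psi$ satisfies
\begin{equation}\label{hyp}
Z\cap Y_k\subset N\setminus Y_{k+1}\,.
\end{equation}
Then for each $\xi\in A^k$ and all large $t$,
\[
\int_N\psi\w\xi_t=\sum_{|q|=k}\int_{N\cap S_q}\psi\,\int_{U_q}\xi\,,
\]
and all the integrands have compact support.
\end{lemma}

\begin{proof}
We reduce to the usual computation with a Thom form (cf.\ \cite[Section 6]{BT}). The $S_q$ with $|q|=k$ are disjoint, contractible, closed submanifolds of $M\setminus Y_{k+1}$. They therefore have disjoint tubular neighborhoods $S_q\times\mathbb{R}^k$ in $M\setminus Y_{k+1}$. We choose these so that the fiber over $q$ agrees near $q$ with the oriented manifold $U_q$. Let $u$ be the projection to $\mathbb{R}^k$. Each neighborhood meets $Y_k$ exactly in $\{u=0\}$.

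By \eqref{hyp}, the set $Z\cap S_q$ is compact, so it lies in an open ball $B_q\subset S_q\cong\mathbb{R}^{2n-k}$ about $q$. Let $O_q$ be the set of points of $N\cap(B_q\times\mathbb{R}^k)$ at which $u|_N$ is a submersion. It is open in $\overline N$, and it contains $Z\cap S_q$ by \eqref{hyp} and transversality. Hence, for a small open ball $W\subset\mathbb{R}^k$ about $0$,
\[
Z\cap(\overline{B_q}\times\overline W)\subset O_q\,,\qquad \{q\}\times W\subset U_q\,.
\]
Put $N_q=O_q\cap u^{-1}(W)$. The submersion $u:N_q\to W$ is proper on $Z\cap N_q$, by the first inclusion. By Stokes' theorem, $\psi$ has the same integral over all of its fibers, namely $\int_{N\cap S_q}\psi$.

The compact sets $Z\setminus\bigcup_qN_q$ and $\overline{B_q}\times\del W$ miss $Y_k$, and $\overline{B_q}\times\overline W$ misses $Y_{k+1}$. By \eqref{conc}, for large $t$ the form $\xi_t$ vanishes near the first two and is closed on the third. Also, $\xi_t|_{U_q}$ is then supported in $\{q\}\times W$. Contracting $B_q$ to $q$, we obtain
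\[
\xi_t=u^*\rho+d\mu\quad\text{on }B_q\times W\,,\qquad \rho=\xi_t|_{\{q\}\times W}\,,
\]
where $\rho$ and $\mu$ vanish for $u$ outside a compact subset of $W$. Thus $\psi\w\mu$ and $\psi\w u^*\rho$ have compact support in $N_q$. The theorems of Stokes and Fubini give
\[
\int_{N_q}\psi\w\xi_t=\int_{N_q}\psi\w u^*\rho=\int_{N\cap S_q}\psi\,\int_W\rho=\int_{N\cap S_q}\psi\,\int_{U_q}\xi\,.
\]
Since $\psi\w\xi_t$ vanishes on $N\setminus\bigcup_qN_q$, summing over $q$ proves the lemma.
\end{proof}

\section{Comparison of the de Rham cone with the Morse cone}

We now apply the two lemmas twice, first to compare $d$ with $\del$, and then to compare $\om$ with $\com$.

\subsection{The differentials $d$ and $\del$}

\begin{prop}\label{deRham}
The inclusion $A\subset\Om(M)$ is a quasi-isomorphism. The map $\mP:A\to C(M,f)$ is a surjective chain map and a quasi-isomorphism.
\end{prop}

\begin{proof}
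Let $\xi$ be any $k$-form with $d\xi\in\Om(M,X_k)$. Applying Lemma \ref{push} to $X_{i-1}\subset X_i$ for $i=0,\ldots,k-1$ in turn, we change $\xi$ by an exact form into an element of $A^k$. So every de Rham class has a representative in $A$, and every exact form in $A^{k+1}$ has a primitive in $A^k$. This is the first assertion.

To see that $\mP d=\del\mP$, let $\xi\in A^k$ and $|p|=k+1$. The sphere $\del D_p$ misses $Y_{k+1}$, so Lemma \ref{local} applies to $N=\del D_p$ and $\psi=1$. For large $t$,
\[
\int_{U_p}d\xi=\int_{D_p}d\xi_t=\int_{\del D_p}\xi_t=\sum_{|q|=k}n(p,q)\int_{U_q}\xi\,.
\]

For surjectivity, take a compactly supported $k$-form $\rho$ on $U=X_k\setminus X_{k-1}$ with prescribed integrals over the components. Let $\pi:V\to U$ be a tubular neighborhood in $M\setminus X_{k-1}$, and let $\chi\in C_c^\infty(V)$ equal $1$ near $\supp\rho$. Near $U$, the form $\chi\,\pi^*\rho$ agrees with the closed form $\pi^*\rho$. It therefore lies in $A^k$ and has the prescribed integrals.

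It remains to show that $\ker\mP$ is acyclic. Let $\xi\in A^k$ be closed with $\mP\xi=0$. We can then apply Lemma \ref{push} for $i=k,\ldots,2n$ in turn. As $X_{2n}=M$, the result is $\xi=d\beta$ with $\beta\in\Om^{k-1}(M,X_{k-1})$. Such a $\beta$ lies in $A^{k-1}$ and has $\mP\beta=0$.
\end{proof}

We denote the resulting isomorphism by $\Phi:H_{dR}(M)\to H(C(M,f))$. Thus $\Phi[\xi]=[\mP\xi]$ for closed $\xi\in A$.

\subsection{The maps $\om$ and $\com$}

The surface $\CM(r,q)\cong\mathbb{R}\times\CL(r,q)$ in \eqref{cdef} is not compact. We read an integral over it as $\lim_J\lim_{T\to\infty}\int_{[-T,T]\times J}$, where the compact one-manifolds $J$ are obtained by cutting shorter and shorter ends off $\CL(r,q)$. This agrees with the Lebesgue integral whenever the latter exists. The existence of the limit for $\om$ will come out of the proof.

We begin with exact forms. For a one-form $\alpha$, define
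\[
c(\alpha)\,q=\sum_{|p|=|q|+1}\Big(\sum_{\gamma\in\CL(p,q)}\ep(\gamma)\int_\gamma\alpha\Big)\,p\,,
\]
with each $\gamma$ oriented by the flow. These integrals converge by \eqref{speed}.

\begin{lemma}\label{exact}
The integrals defining $c(d\alpha)$ exist, and $c(d\alpha)=c(\alpha)\,\del+\del\,c(\alpha)$.
\end{lemma}

\begin{proof}
Let $|r|=|q|+2$, and apply Stokes' theorem on $[-T,T]\times J$. As $J$ is a compact curve in both $S_q$ and $U_r$, the lengths of $\phi_{\pm T}(J)$ tend to zero. So as $T\to\infty$, the integral of $d\alpha$ tends to $-\sum_{\gamma\in\del J}\pm\int_\gamma\alpha$, with the signs of the boundary orientation. When $\gamma$ tends to a broken flow line $(\gamma_1,\gamma_2)$, dominated convergence and \eqref{speed} give $\int_\gamma\alpha\to\int_{\gamma_1}\alpha+\int_{\gamma_2}\alpha$. By gluing, we conclude that
\[
\int_{\CM(r,q)}d\alpha=\sum_{(\gamma_1,\gamma_2)}\ep(\gamma_1)\ep(\gamma_2)\Big(\int_{\gamma_1}\alpha+\int_{\gamma_2}\alpha\Big).
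\]
The right-hand side is the coefficient of $r$ in $c(\alpha)\,\del q+\del\,c(\alpha)\,q$.
\end{proof}

Next, consider the set
\[
\Gamma=\bigcup_k\,(X_{k+1}\cap Y_k)\,.
\]
It is a finite graph, consisting of the critical points and the flow lines between critical points of consecutive indices. By \eqref{closure}, the closure of a surface $\CM(r,q)$ adds to it only a part of $\Gamma$. (In particular, one may equally integrate over the closure in \eqref{cdef}, as is done in \cite{CTT1}.) Apply Lemma \ref{push} to the closed two-form $\om$, first for $\emptyset\subset\Crit(f)$ and then for $\Crit(f)\subset\Gamma$. The cells have dimensions zero and one, so there is no condition on integrals, and we get
\begin{equation}\label{split}
\om=\om'+d\alpha\,,\qquad \om'\in\Om^2(M,\Gamma)\,.
\end{equation}
The form $\om'$ has compact support on each surface $\CM(r,q)$. By Lemma \ref{exact}, $\com$ is therefore well defined, and
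\begin{equation}\label{homotopy}
\com=c(\om')+c(\alpha)\,\del+\del\,c(\alpha)\,.
\end{equation}

\begin{prop}\label{product}
The map $\com$ commutes with $\del$, and $\Phi\circ[\om\w]=[\com]\circ\Phi$.
\end{prop}

\begin{proof}
By \eqref{split} and \eqref{homotopy}, it is enough to prove both statements for $\om'$. Let $\xi\in A^k$. The compact set $X_{k+1}\cap\supp\om'$ misses $Y_k$, so by \eqref{conc}, the form $\om'\w\xi_t$ vanishes near $X_{k+1}$ for large $t$. The same argument applies to $d\xi\in A^{k+1}$. Hence $\om'\w\xi_t\in A^{k+2}$.

Now let $|r|=k+2$ and $Z=\overline{U_r}\cap\supp\om'$. Then $Z\subset(U_r\cup X_{k+1})\setminus\Gamma$, and $\Gamma$ contains both $X_{k+1}\cap Y_k$ and $U_r\cap Y_{k+1}$. So \eqref{hyp} holds for $N=U_r$ and $\psi=\om'$, and Lemma \ref{local} gives
\begin{equation}\label{key}
\mP(\om'\w\xi_t)=c(\om')\,\mP\xi\qquad\text{for all large }t\,.
\end{equation}
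Using \eqref{key} for both $\xi$ and $d\xi$, we find
\[
\del\,c(\om')\,\mP\xi=\mP\big(\om'\w(d\xi)_t\big)=c(\om')\,\del\,\mP\xi\,.
\]
Since $\mP$ is surjective, $c(\om')$ commutes with $\del$. If $\xi$ is closed, then $\om'\w\xi_t$ represents $[\om'\w\xi]$, and \eqref{key} is the second statement.
\end{proof}

\subsection{The cone cohomologies}\label{sec:cones}

Recall that the primitive forms of degree $j\le n$ are $P^j=\{\beta\in\Om^j(M)\mid\om^{n-j+1}\w\beta=0\}$. The Lefschetz decomposition states that $\Om(M)=\bigoplus_{i+j\le n}\om^iP^j$, with $\om^i$ injective on $P^j$ in this range. For $\beta\in P^j$, the equation $\om^{n-j+1}\w d\beta=0$ forces $d\beta=\del_+\beta+\om\w\del_-\beta$ with $\del_\pm\beta\in P^{j\pm1}$, where $P^{n+1}=0$. By definition \cite{TY}, $PH(M,\om)$ is the cohomology of the complex
\begin{equation}\label{prim}
P^0\xrightarrow{\ \del_+\ }\cdots\xrightarrow{\ \del_+\ }P^n\xrightarrow{\ \del_+\del_-\ }P^n\xrightarrow{\ \del_-\ }\cdots\xrightarrow{\ \del_-\ }P^0\,,
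\end{equation}
placed in degrees $0,\ldots,2n+1$. The next lemma involves no Morse theory. We include a proof for completeness.

\begin{lemma}[Tanaka-Tseng \cite{TT}]\label{TTlemma}
$H^k(\tC(\om))\cong PH^k(M,\om)$.
\end{lemma}

\begin{proof}
Let $E=\bigoplus_{i+j<n}\om^iP^j$. Multiplication by $\om$ maps $E$ isomorphically onto a complement of $\bigoplus_jP^j$. Hence $I=\theta E\oplus d_C(\theta E)$ is an acyclic subcomplex of $\tC(\om)$, and $\bigoplus_j(P^j\oplus\theta\,\om^{n-j}P^j)$ is a linear complement to it. For $\beta\in P^j$,
\[
d_C\beta\equiv\del_+\beta+\theta\,\del_+\del_-\beta\pmod I\,,\qquad
d_C(\theta\,\om^{n-j}\beta)=-\theta\,\om^{n-j+1}\del_-\beta\,,
\]
where the first formula comes from subtracting $d_C(\theta\,\del_-\beta)$. In that formula, the second term lies in $I$ if $j<n$, and the first term vanishes if $j=n$. So $\tC(\om)/I$ is the complex \eqref{prim}, up to the signs of its differentials.
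\end{proof}

\begin{proof}[Proof of Theorem \ref{MIso}]
Since $\com$ commutes with $\del$, we have $\del_C^2=0$. Let $L$ be a degree two chain map from a complex of real vector spaces to itself, and let $H$ be the cohomology of that complex. The long exact sequence of the cone gives
\[
H^k(\tC(L))\cong\coker\big([L]:H^{k-2}\to H^k\big)\oplus\ker\big([L]:H^{k-1}\to H^{k+1}\big)\,.
\]
By Proposition \ref{product}, $\Phi$ identifies the right-hand sides for $L=\om\w$ and $L=\com$. Lemma \ref{TTlemma} completes the proof.
\end{proof}

\subsection{Cone Morse inequalities}

\begin{proof}[Proof of Theorem \ref{CMineq}]
Let $R_k$ be the rank of $\del_C$ on $\tC^k(\com)$. By Theorem \ref{MIso},
\[
b_k^\om=m_k+m_{k-1}-R_k-R_{k-1}\,,\qquad\text{and so}\qquad
\sum_{i=0}^k(-1)^{k-i}b_i^\om=m_k-R_k\,.
\]
The matrix of $\del_C$ on $\tC^k(\com)$ contains $\com:C^{k-1}(M,f)\to C^{k+1}(M,f)$ as a block. Hence $R_k\ge v_{k-1}$. This gives \eqref{ineq}, and also \eqref{poly} with
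\[
Q(s)=\sum_k(R_k-v_{k-1})\,s^k\,.
\]
If $f$ is perfect, Proposition \ref{deRham} forces $\del=0$, and then $R_k=v_{k-1}$ for all $k$.
\end{proof}

\section{An example}

The correction term in \eqref{homotopy} is already visible on the two-sphere. Further computations on $S^2$ can be found in \cite[Section 4]{CTT2}.

\begin{ex}
Let $\om$ be an area form on $S^2$, and let $f$ have one minimum $q$, one saddle $p$, and two maxima $r_1,r_2$. The circle $X_1=U_p\cup\{q\}$ divides the sphere into the discs $U_{r_1}$ and $U_{r_2}$, with areas $w_1$ and $w_2$. The graph $\Gamma$ is this circle together with an edge from each $r_i$ to $p$. Orient the discs by $\om$, and the circle as the boundary of $U_{r_1}$. Then
\[
\del q=0\,,\qquad \del p=r_1-r_2\,,\qquad \com\,q=w_1r_1+w_2r_2\,.
\]
Adding $d\alpha$ to $\om$ changes $\com\,q$ by $(\int_{X_1}\alpha)(r_1-r_2)=\del\,c(\alpha)\,q$, in agreement with Lemma \ref{exact}. Since $w_1+w_2\ne0$, we have $(R_0,R_1,R_2)=(0,2,1)$. Therefore $(b_0^\om,\ldots,b_3^\om)=(1,0,0,1)$ and $Q(s)=s+s^2$.
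\end{ex}

\section{Discussion}

The non-degeneracy of $\om$ was used only in Lemma \ref{TTlemma}. The isomorphism between the two cone cohomologies therefore holds, with the same proof, for any closed two-form on a closed manifold.

We end with a comment on closed forms $\psi$ of higher degree $\ell$, which are treated in \cite{CTT2}. The powers $\psi=\om^{p+1}$ give the higher filtered cohomologies of \cite{TTY}. The role of $\Gamma$ is then played by the set $\bigcup_k(X_{k+\ell-1}\cap Y_k)$, which is built from the manifolds $\CM(r,q)$ of dimension less than $\ell$. When the degree of the form exceeds $\dim U$, the proof of Lemma \ref{push} needs no assumption on the topology of $U$. So $\psi$ is cohomologous to a form $\psi'$ that vanishes near this set, and Lemma \ref{local} gives $\mP(\psi'\w\xi_t)=c(\psi')\,\mP\xi$ as before. Passing from $c(\psi')$ back to $c(\psi)$ requires the analogue of Lemma \ref{exact} in dimension $\ell$. This is the Leibniz rule of \cite[Appendix A]{CTT2}. We do not reprove it here, and it is not needed for Theorems \ref{MIso} and \ref{CMineq}.

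\begin{thebibliography}{99}

\bibitem{AB} D. M. Austin and P. J. Braam, \emph{Morse-Bott theory and equivariant cohomology}, The Floer Memorial Volume, Progr. Math. 133, Birkh\"auser, Basel, 1995, 123--183.

\bibitem{BZ} J.-M. Bismut and W. Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, with an appendix by F. Laudenbach, Ast\'erisque 205 (1992).

\bibitem{BT} R. Bott and L. W. Tu, \emph{Differential Forms in Algebraic Topology}, Grad. Texts in Math. 82, Springer, New York, 1982.

\bibitem{CTT1} D. Clausen, X. Tang and L.-S. Tseng, \emph{Symplectic Morse theory and Witten deformation}, arXiv:2211.11712.

\bibitem{CTT2} D. Clausen, X. Tang and L.-S. Tseng, \emph{Mapping cone and Morse theory}, arXiv:2405.02272.

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge, II}, Inst. Hautes \'Etudes Sci. Publ. Math. 40 (1971), 5--57.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., \emph{Finite volume flows and Morse theory}, Ann. of Math. 153 (2001), 1--25.

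\bibitem{Qin} L. Qin, \emph{An application of topological equivalence to Morse theory}, arXiv:1102.2838.

\bibitem{Schwarz} M. Schwarz, \emph{Morse Homology}, Progr. Math. 111, Birkh\"auser, Basel, 1993.

\bibitem{TT} H. L. Tanaka and L.-S. Tseng, \emph{Odd sphere bundles, symplectic manifolds, and their intersection theory}, Camb. J. Math. 6 (2018), 213--266.

\bibitem{TTY} C.-J. Tsai, L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: III}, J. Differential Geom. 103 (2016), 83--143.

\bibitem{TY} L.-S. Tseng and S.-T. Yau, \emph{Cohomology and Hodge theory on symplectic manifolds: II}, J. Differential Geom. 91 (2012), 417--443.

\bibitem{Viterbo} C. Viterbo, \emph{The cup-product on the Thom-Smale-Witten complex, and Floer cohomology}, The Floer Memorial Volume, Progr. Math. 133, Birkh\"auser, Basel, 1995, 609--625.

\bibitem{Weber} J. Weber, \emph{The Morse-Witten complex via dynamical systems}, Expo. Math. 24 (2006), 127--159.

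\bibitem{Zhuang} H. Zhuang, \emph{Instanton construction of the mapping cone Thom-Smale complex}, arXiv:2603.08404.

\end{thebibliography}

\end{document}
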